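\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\numberwithin{equation}{section}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
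\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Efficiency of Poisson hull estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We compare the Poisson hull estimator of the volume of a convex body
  in $\R^d$, $d\geq2$, with all other estimators, biased or not. We
  prove that it is asymptotically efficient at every convex body: once
  the expected number of observed points exceeds a threshold that does
  not depend on the shape, no estimator reduces the quadratic risk by
  a fixed proportion throughout a small neighbourhood of the body. An
  analogous statement holds for integrals of Lipschitz functions. This
  yields the exact constant in the minimax risk of volume estimation,
  for Poisson samples as well as for samples of fixed size. The proof
  combines an information inequality for Poisson processes on randomly
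  cut sets with an approximation of the estimation error by void
  indicators of caps. We also show that the Poisson hull estimator of
  the volume is inadmissible at every intensity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Recovering the volume of a convex body $K\subset\R^d$ from points
sampled uniformly in $K$ is a basic problem of set estimation, see the
survey \cite{Brunel18}. Following \cite{KT93}, it was shown in
\cite{Gayraud97} that the minimax mean squared error for $n$ points is
of the order $n^{-(d+3)/(d+1)}$. For a Poisson sample of known
intensity, \cite{BR16} found an explicit unbiased estimator which
attains this rate and has the smallest variance among all unbiased
estimators. Counterparts for integrals of a boundary curve appear in
\cite{RS17,RW19}. Last and Molchanov \cite{LM} identified all these as
instances of one construction, the Poisson hull estimator, and
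developed its theory; see also \cite{Baldin17,LM26}.

These results do not tell how much could be gained by allowing a
bias. The minimax lower bounds in \cite{Gayraud97} and
\cite[Theorem~3.4]{BR16} hold up to an unspecified constant. Moreover,
they concern the worst case over all convex bodies, while the variance
of the Poisson hull estimator depends on the shape of $K$ even in its
order of magnitude. In this paper we show that the variance of the
Poisson hull estimator is the right benchmark for all estimators, with
constant one and at every convex body.

We now describe the results for the volume $|K|$. Let $d\geq2$, and
let $\eta$ be a Poisson process of unit intensity on $K$, so that $|K|$
is the expected sample size. If $N$ is the number of vertices of the
convex hull $\conv(\eta)$, then the Poisson hull estimator and its
variance are
\begin{equation}\label{eq:Vhat}
  \hat V:=|\conv(\eta)|+N,\qquad v(K):=\BE_K|K\setminus\conv(\eta)|.
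\end{equation}
We prove that for each $\eps\in(0,1/2)$ there is a $t_0$, depending only
on $d$ and $\eps$, such that every estimator $T$ and every convex body
$K$ with $|K|\geq t_0$ satisfy
\begin{equation}\label{eq:intro}
  \sup_{L\subset K,\;|K\setminus L|\leq\eps v(K)}
  \frac{\BE_L(T-|L|)^2}{v(L)}\geq 1-2\eps,
\end{equation}
where $L$ ranges over convex bodies. For $T=\hat V$ the ratio is
identically one. The bodies $L$ differ from $K$ by only a small part of
the volume that the convex hull misses anyway, and nothing is assumed
about the boundary of $K$. It follows that the minimax relative risk
for $n$ independent points is asymptotically equal to
$\gamma_d\,n^{-(d+3)/(d+1)}$ with an explicit constant $\gamma_d$. On
the other hand, the optimality of $\hat V$ is not exact: we construct
an estimator whose risk is strictly smaller at every convex body.

The laws of $\eta$ for different bodies do not form a smooth family, so
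there is no score function to which a Cram\'er--Rao argument could be
applied. We create one by cutting small pieces off $K$ at random and
varying the probabilities of the cuts. Independent Bernoulli
perturbations of a boundary are the usual tool for rate bounds, see,
e.g., \cite[Theorem~2.6]{RS17}. The link between completeness and
efficiency is familiar from mixture models, see
\cite[Chapter~25]{vdV98}, and the completeness of the convex hull was
proved in \cite{BR16}. What is needed here is a local and quantitative
form of completeness which holds uniformly over all convex bodies. It
allows us to tune the cuts so that the resulting score is close to
the estimation error $\hat V-|K|$ itself.

The paper is organised as follows. Section~\ref{sec:estimator} recalls
Poisson hull estimators, including a version that uses a known convex
subset of $K$. Section~\ref{sec:macbeath} collects geometric
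estimates. Section~\ref{sec:information} contains an information
inequality on an abstract space, and Section~\ref{sec:voids} the
approximation of the estimation error. They are combined in
Section~\ref{sec:efficiency} to prove the main result,
Theorem~\ref{thm:main}, which covers integrals of Lipschitz functions
and implies \eqref{eq:intro}. Minimax constants are derived in
Section~\ref{sec:minimax}, and Section~\ref{sec:inadmissible} deals
with inadmissibility.

\section{Poisson hull estimators for convex bodies}\label{sec:estimator}

Throughout, $d\geq2$ and $|\cdot|$ is the Lebesgue measure on
$\R^d$. A convex body is a compact convex set with nonempty
interior. We refer to \cite{Schneider14} for standard facts from convex
geometry and to \cite{LP17} for Poisson processes. Under $\BP_L$, the
process $\eta$ is Poisson with intensity measure equal to the Lebesgue
measure restricted to $L$. Other constant intensities are reduced to
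this case by a dilation. The restriction of a measure $\mu$ to a set
$L$ is written $\mu_L$.

Fix a measurable function $f\colon\R^d\to[-1,1]$ and put
$F(L):=\int_Lf(x)\,dx$. An \emph{estimator} is a real-valued measurable
function $T$ of $\eta$, and its \emph{risk} at $L$ is
\begin{displaymath}
  R(T,L):=\BE_L\big(T-F(L)\big)^2.
\end{displaymath}

Let $B$ be a compact convex set, possibly empty, which we call the
\emph{core}. For a finite counting measure $\mu$, define
\begin{displaymath}
  Z^B(\mu):=\conv(B\cup\supp\mu),\qquad
  H^B_x(\mu):=\I\{x\notin Z^B(\mu)\}.
\end{displaymath}
The restriction of $\mu$ to the extreme points of $Z^B(\mu)$ outside $B$
is a generator in the sense of \cite{LM}, see Section~8.4.1 there. The
associated Poisson hull estimator is
\begin{displaymath}
  \hat F^B:=\int_{Z^B(\eta)}f(x)\,dx
  +\int f(x)H^B_x(\eta-\delta_x)\,\eta(dx).
\end{displaymath}
By \cite[Lemma~4.3 and Theorem~5.1]{LM}, for each convex body
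$L\supset B$,
\begin{equation}\label{eq:variance}
  \BE_L\hat F^B=F(L),\qquad
  \sigma_B^2(L):=\BV_L\hat F^B=\int_L f(x)^2\,\BE_LH^B_x(\eta)\,dx.
\end{equation}
If $B=\emptyset$, we write $\hat F$ and $\sigma^2(L)$. For $f\equiv1$
these are $\hat V$ and $v(L)$ from \eqref{eq:Vhat}. The following two
consequences of \eqref{eq:variance} are immediate:
\begin{gather}
  0\leq\sigma^2(L)-\sigma_B^2(L)
  \leq\BE_L\big|Z^B(\eta)\setminus\conv(\eta)\big|,\label{eq:core}\\
  v(L)\geq v(K)-|K\setminus L|,\qquad L\subset K.\label{eq:vlower}
\end{gather}

For a convex body $K$, let $\cF(K)$ be the family of measurable
$f\colon\R^d\to[-1,1]$ whose restriction to $K$ is $1$-Lipschitz in the
norm with unit ball $K-K$. This family contains $f\equiv1$ and a
positive multiple of each bounded Lipschitz function, and its
definition is affine invariant.

\section{Macbeath regions}\label{sec:macbeath}

In this section $K$ is a convex body with $|K|\geq d^d$. The
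estimates in Subsection~\ref{sec:geometry} are variants of classical
ones from \cite{ELR70,BL88}. We include proofs in the form needed
below.

\subsection{Geometric estimates}\label{sec:geometry}

For $x\in K$ and $t>0$, define
\begin{displaymath}
  M_x:=(K-x)\cap(x-K),\qquad u(x):=|M_x|,\qquad
  K_t:=\{x\in K:u(x)\geq t\}.
\end{displaymath}
The set $x+M_x$ is the Macbeath region of $x$. If $u(x)>0$, let
$\|\cdot\|_x$ be the norm with unit ball $M_x$. The function $u$ is
continuous and vanishes on the boundary of $K$, and $u^{1/d}$ is concave
by the Brunn--Minkowski inequality. Hence $K_t$ is compact and
convex. Put
\begin{displaymath}
  w(t):=|K\setminus K_t|,\qquad w:=w(1).
\end{displaymath}

We use two elementary facts. First, the centre $x$ of the John
ellipsoid of a convex body $C\subset K$ satisfies
\begin{equation}\label{eq:john}
  u(x)\geq d^{-d}|C|.
\end{equation}
In particular, $\max u\geq1$. Second, origin symmetric convex bodies
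satisfy
\begin{equation}\label{eq:inclusion}
  M\subset M'\quad\Longrightarrow\quad M'\subset d\,\frac{|M'|}{|M|}\,M.
\end{equation}
Indeed, the volume of such a body lies between $1/d$ and $1$ times the
product of the length of its central chord in any given direction and
the $(d-1)$-volume of its projection along this direction.

\begin{lemma}\label{lemma:macbeath}
  Let $x,y\in K$ with $u(x)>0$, and put $r:=\|y-x\|_x$.
  \begin{enumerate}
  \item[(i)] We have $M_y\subset(1+r)M_x$. If $r<1$, then
    $M_y\supset(1-r)M_x$.
  \item[(ii)] If $u(y)>0$, then
    $M_x\subset d(1+r)^{d-1}\big(u(x)/u(y)\big)M_y$.
  \item[(iii)] If a half-space $E$ contains $x$ and is disjoint from
    $K_b$, then $|K\cap E|\leq d^db$ and
    $K\cap E\subset x+c_1\big(b/u(x)\big)M_x$, where $c_1:=d(4d)^d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $r>0$. The point $x-(y-x)/r$ lies in $K$, and $x$ is the convex
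  combination of this point and $y$ with weights $r/(1+r)$ and
  $1/(1+r)$. Replacing $y$ by $y\pm z$ with $z\in M_y$ shows that
  $x\pm z/(1+r)\in K$. The second claim follows from
  $y+(1-r)M_x\subset x+M_x\subset K$.

  (ii) This follows from (i) and \eqref{eq:inclusion}.

  (iii) Put $C:=K\cap E$. By \eqref{eq:john}, $|C|\leq d^db$. For each
  $z\in M_x$ one of the points $x\pm z$ lies in $C$, so that
  $M_x\subset C-C$. Now apply \eqref{eq:inclusion} and the
  Rogers--Shephard inequality $|C-C|\leq4^d|C|$.
\end{proof}

Each interior point of $K$ outside $K_1$ lies in a half-space disjoint
from $K_1$. By (iii), this half-space contains no point of $\eta$ with
probability at least $e^{-d^d}$. Therefore,
\begin{equation}\label{eq:wv}
  w\leq e^{d^d}v(K).
\end{equation}
By \cite[Theorem~2]{BL88}, the points of $K$ lying in some half-space
that cuts off volume at most $1/4$ form a set of measure at least
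$c(\log|K|)^{d-1}$, where $c>0$ depends only on $d$. These points
satisfy $u\leq1/2$. Thus,
\begin{equation}\label{eq:winfty}
  w\to\infty\quad\text{as $|K|\to\infty$, uniformly in $K$.}
\end{equation}

\begin{lemma}\label{lemma:wet}
  If $0<a\leq1\leq t$, then $w(a)\leq d\,a^{1/d}w$ and
  $w(t)\leq d^22^d\,t\,w$.
\end{lemma}
\begin{proof}
  Let the origin be a maximiser of $u$. For a boundary point $y$ of $K$,
  put $g(s):=u((1-s)y)$, $s\in[0,1]$, and
  $s_t:=\sup\{s:g(s)<t\}$. The function $g^{1/d}$ is concave and
  nondecreasing. In polar coordinates, $w(t)$ is the integral of
  $1-(1-s_t)^d\in[s_t,ds_t]$ with respect to a measure on the boundary
  that does not depend on $t$. It therefore suffices to show that
  $s_a\leq a^{1/d}s_1$ and $s_t\leq d2^dts_1$.

  The first inequality follows from concavity and $g(s_1)=1$. For the
  second, let $x:=(1-s_t/2)y$ and $x':=y+\theta(x-y)$ with
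  $\theta\in(0,1]$. Since $2x-y\in K$, we have $\|y-x\|_x=1$. Hence
  $M_{x'}\subset2M_x$ by Lemma~\ref{lemma:macbeath}(i), while
  $\|y-x\|_{x'}\geq1/\theta$. Now \eqref{eq:inclusion} gives
  $u(x')\leq d2^{d-1}\theta u(x)\leq d2^{d-1}\theta t$. Thus
  $g(\theta s_t/2)<1$ whenever $\theta<1/(d2^{d-1}t)$.
\end{proof}

\begin{lemma}\label{lemma:net}
  Let $0<a\leq b$, $b\geq1$, $\theta\in(0,1/3]$ and
  $D\subset\{x\in K:a\leq u(x)\leq b\}$. There are points $x_i\in D$,
  $i\in I$, such that the sets $x_i+3\theta M_{x_i}$ cover $D$ and
  \begin{displaymath}
    \card I\leq d^24^d\theta^{-d}(b/a)\,w.
  \end{displaymath}
  Moreover, for each $r>0$ there is a $c$, depending only on
  $d,a,b,\theta,r$, such that each of the sets
  $D\cap(x_i+rM_{x_i})$ meets at most $c$ of them, and
  $M_{x_k}\subset cM_{x_i}$ whenever the sets with indices $i$ and $k$
  meet.
\end{lemma}
\begin{proof}
  Choose a maximal family of points $x_i\in D$ with pairwise disjoint
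  sets $x_i+\theta M_{x_i}$. These sets have volume at least $\theta^da$
  and, by Lemma~\ref{lemma:macbeath}(i), lie in
  $K\setminus K_{2^db}$. Lemma~\ref{lemma:wet} yields the bound on
  $\card I$. If $x\in D$, then $x+\theta M_x$ and some
  $x_i+\theta M_{x_i}$ have a common point $z$. Then
  $(1-\theta)M_x\subset M_z\subset(1+\theta)M_{x_i}$, so that
  $\|x-x_i\|_{x_i}\leq2\theta/(1-\theta)\leq3\theta$.

  Suppose that $y\in D$ belongs to both $x_i+rM_{x_i}$ and
  $x_k+rM_{x_k}$. By Lemma~\ref{lemma:macbeath}(i) and (ii),
  $M_{x_k}\subset c'M_y\subset c''M_{x_i}$ with constants of the
  required type. Hence
  $x_k+\theta M_{x_k}\subset x_i+(r+(r+1)c'')M_{x_i}$, and a comparison
  of volumes bounds the number of such $k$.
\end{proof}

\subsection{Stability of the variance}

The next lemma shows that knowing a deep core hardly changes the
convex hull.

\begin{lemma}\label{lemma:core}
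  There is a function $\phi$, depending only on $d$, with $\phi(b)\to0$
  as $b\to\infty$, such that
  \begin{displaymath}
    \BE_L\big|Z^{K_b}(\eta)\setminus\conv(\eta)\big|\leq\phi(b)\,w
  \end{displaymath}
  for all $b\geq1$ and all convex bodies $L$ with
  $K_{2^{-d}b}\subset L\subset K$.
\end{lemma}
\begin{proof}
  Let $x\in K_b$. By Lemma~\ref{lemma:macbeath}(i),
  $x+\frac12M_x\subset L$. By John's theorem, there are linear
  coordinates in which $Q\subset\frac12M_x\subset dQ$ with
  $Q:=[-1,1]^d$. Consider the $2^d$ cubes of side $1/2$ at the corners
  of $x+Q$. Each has volume at least $c_2u(x)$, where
  $c_2:=(8d)^{-d}$. If each of them contains a point of $\eta$, then
  $\conv(\eta)\supset x+\frac12Q$. Hence
  \begin{equation}\label{eq:corner}
    \BP_L\big(x+(4d)^{-1}M_x\not\subset\conv(\eta)\big)
    \leq2^de^{-c_2u(x)},\qquad x\in K_b.
  \end{equation}
  Consequently,
  $\BE_L|K_b\setminus\conv(\eta)|\leq
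  2^d\sum_{k\geq0}w(2^{k+1}b)e^{-c_22^kb}$, which has the required form
  by Lemma~\ref{lemma:wet}.

  Now suppose that $x\in Z^{K_b}(\eta)$ belongs neither to $K_b$ nor to
  $\conv(\eta)$. Then $x$ lies between a point of $\conv(\eta)$ and a
  point $z\in K_b$, and the segment $[x,z]$ is disjoint from
  $\conv(\eta)$. Let $y$ be the point of $[x,z]\cap K_b$ nearest to
  $x$. Then $u(y)=b$, and $[x,y]$ lies in a half-space disjoint from
  $K_{2b}$. By Lemma~\ref{lemma:macbeath}(iii), $x\in y+2c_1M_y$.

  Use Lemma~\ref{lemma:net} with $a=b$ and $\theta=1/(12d)$ to cover
  $\{u=b\}$ by at most $c_3w$ sets $y_i+(4d)^{-1}M_{y_i}$, where
  $u(y_i)=b$ and $c_3$ depends only on $d$. If $y$ lies in the $i$-th
  set, then the event in \eqref{eq:corner} occurs for $y_i$, and
  $x\in y_i+(1+4c_1)M_{y_i}$. The expected volume of the set of all such
  $x$ is therefore at most $c_3w\,(1+4c_1)^db\,2^de^{-c_2b}$.
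\end{proof}

\begin{lemma}\label{lemma:stability}
  Let $0<a\leq1$ and $b\geq2^d$, and put $A:=K_a$ and $B:=K_b$. There is
  a constant $c(a,b)$, which otherwise depends only on $d$, such that
  each convex body $L$ with $B\subset L\subset A$ satisfies
  \begin{displaymath}
    \sigma^2(L)\leq\sigma_B^2(A)+\big(\phi(b)+\phi(2^db)\big)w
    +c(a,b)\,|A\setminus L|.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Put $B':=K_{2^db}$. By \eqref{eq:core} and Lemma~\ref{lemma:core},
  \begin{displaymath}
    \sigma^2(L)\leq\sigma_{B'}^2(L)+\phi(2^db)w,\qquad
    \sigma_{B'}^2(A)\leq\sigma^2(A)\leq\sigma_B^2(A)+\phi(b)w.
  \end{displaymath}
  By \eqref{eq:variance},
  $\sigma_{B'}^2(L)\leq\sigma_{B'}^2(A)
  +\BE_A|Z^{B'}(\eta)\setminus Z^{B'}(\eta_L)|$. A point $x$ of
  $Z^{B'}(\eta)\setminus Z^{B'}(\eta_L)$ lies in a half-space disjoint
  from $Z^{B'}(\eta_L)$. This half-space must contain a point $y$ of
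  $\eta$ from $A\setminus L$. Then $a\leq u(y)<b$, and
  Lemma~\ref{lemma:macbeath}(iii) gives $x\in y+c_1(2^db/a)M_y$. Summing
  the volumes of these sets over $y$, we obtain the claim with
  $c(a,b):=(c_12^db/a)^db$.
\end{proof}

\section{An information inequality}\label{sec:information}

In this section only, $\BX$ is a Borel space with a finite measure
$\lambda$, the process $\eta$ has intensity measure $\lambda_L$ under
$\BP_L$, and $F(L):=\int_Lf\,d\lambda$ with $|f|\leq1$. For measurable
$C,L\subset\BX$,
\begin{equation}\label{eq:density}
  \frac{d\BP_{L\setminus C}}{d\BP_L}
  =e^{\lambda(C\cap L)}\I\{\eta(C)=0\}.
\end{equation}

Consider measurable sets $C_j\subset\BX$ and real numbers $\alpha_j$,
indexed by a finite set $J$. Write $k\sim j$ if $k=j$ or
$C_k\cap C_j\neq\emptyset$. We assume that, for some $\kappa\geq1$,
\begin{equation}\label{eq:kappa}
  \lambda(C_j)\leq\kappa,\qquad|\alpha_j|\leq\kappa,\qquad
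  \card\{k:k\sim j\}\leq\kappa,\qquad j\in J.
\end{equation}
Define
\begin{equation}\label{eq:Phi}
  \Phi:=\sum_{j\in J}\Phi_j(\eta),\qquad
  \Phi_j(\mu):=\alpha_j\big(e^{\lambda(C_j)}\I\{\mu(C_j)=0\}-1\big).
\end{equation}

Given $\delta\in(0,1/4]$, we construct a random set as follows. Let $h$
be a random variable with density
\begin{displaymath}
  q(h):=\frac\kappa\delta\cos^2\Big(\frac{\pi\kappa h}{2\delta}\Big),
  \qquad|h|\leq\delta/\kappa.
\end{displaymath}
Given $h$, let $\xi_j$, $j\in J$, be independent Bernoulli variables
with success probabilities $p_j:=\delta+h\alpha_j\in[0,2\delta]$. Put
\begin{equation}\label{eq:prior}
  L:=\BX\setminus\bigcup_{j:\,\xi_j=1}C_j.
\end{equation}

\begin{theorem}\label{thm:information}
  Let $G$ be an estimator which is square integrable under $\BP_\BX$
  and unbiased for $F$ at $\BX$ and at each $\BX\setminus C_j$. There
  is a $\kappa'$, depending only on $\kappa$, such that every estimator
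  $T$ satisfies
  \begin{displaymath}
    \BE R(T,L)\geq\BV_\BX G-\BE_\BX\big(G-F(\BX)-\Phi\big)^2
    -\kappa'\big(\sqrt\delta\,\card J+\delta^{-2}\big).
  \end{displaymath}
\end{theorem}
\begin{proof}
  Constants implicit in $O(\cdot)$ depend only on $\kappa$. Since $F(L)$
  is bounded, we may assume that $T$ is bounded. Let $\zeta$ be a
  Poisson process with intensity measure $\lambda$, independent of $h$
  and $(\xi_j)$, and realise the observation as $\eta:=\zeta_L$. Write
  $\BE_h$ for the conditional expectation given $h$. Let $L_j$ be the set
  \eqref{eq:prior} with $\xi_j$ replaced by zero, and define
  \begin{displaymath}
    S_j:=\frac{\alpha_j(1-\xi_j)}{1-p_j}
    \Big(e^{\lambda(C_j\cap L_j)}\I\{\zeta(C_j\cap L_j)=0\}-1\Big),
    \qquad S:=\sum_{j\in J}S_j.
  \end{displaymath}
  Given $h$ and $(\xi_k)$, each $S_j$ is centred. Hence
  $\BE_hS=\BE_h[F(L)S]=0$. By \eqref{eq:density},
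  \begin{displaymath}
    \BE_h[T(\eta)S_j]=\alpha_j\,
    \BE_h\big[T(\zeta_{L_j\setminus C_j})-T(\zeta_{L_j})\big].
  \end{displaymath}
  As $\BE_hT(\eta)$ is affine in each $p_j$, summation over $j$ gives
  $\BE_h[T(\eta)S]=\frac d{dh}\BE_hT(\eta)$. In the same way,
  $\frac d{dh}\BE_hF(L)=-\sum_j\alpha_j\BE_hF(C_j\cap L_j)$.

  Put $\tilde S:=S+q'(h)/q(h)$. Integrating by parts in $h$, as in the
  proof of the van Trees inequality \cite{GL95}, we obtain
  \begin{align}
    \BE\big[(T(\eta)-F(L))\tilde S\big]
    &=\int q(h)\frac d{dh}\BE_hF(L)\,dh\notag\\
    &=-\sum_j\alpha_jF(C_j)+O(\delta\card J),\label{eq:cov}
  \end{align}
  since $C_j\subset L_j$ with probability at least $1-2\kappa\delta$.

  Given $h$, the variable $S_j-\Phi_j(\zeta)$ is centred and $O(1)$. It is
  $O(\delta)$ unless $\xi_k=1$ for some $k\sim j$, and so its second
  moment is $O(\delta)$. It is a function of $\zeta_{C_j}$ and
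  $(\xi_k)_{k\sim j}$, and is therefore independent of
  $S_l-\Phi_l(\zeta)$ for all but at most $\kappa^2$ indices $l$. Thus
  $\BE(S-\sum_j\Phi_j(\zeta))^2=O(\delta\card J)$. Similarly,
  $\BE_\BX\Phi^2=O(\card J)$. The Fisher information of $q$ equals
  $\pi^2\kappa^2\delta^{-2}$, so that
  \begin{equation}\label{eq:info}
    \BE\tilde S^2=\BE S^2+\pi^2\kappa^2\delta^{-2}
    \leq\BE_\BX\Phi^2+O\big(\sqrt\delta\,\card J+\delta^{-2}\big).
  \end{equation}

  Finally, \eqref{eq:density} and the unbiasedness of $G$ yield
  $\BE_\BX[(G-F(\BX))\Phi]=-\sum_j\alpha_jF(C_j)$. Insert this,
  \eqref{eq:cov} and \eqref{eq:info} into the expectation of
  $(T-F(L))^2\geq2(T-F(L))\tilde S-\tilde S^2$ and complete the square.
\end{proof}

\section{Approximation by void indicators}\label{sec:voids}

We return to a convex body $K\subset\R^d$ with $|K|\geq d^d$. Fix
$0<a<1<b$, assume that $B:=K_b$ has nonempty interior, and put $A:=K_a$
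and $D:=A\setminus B$. A \emph{cap} is the intersection of $A$ with an
open half-space disjoint from $B$. A \emph{cut} is a finite union of
caps. Removing cuts from $A$ leaves a convex body that contains $B$. The
reason for passing from $K$ to $A$ is that, by
Lemma~\ref{lemma:macbeath}(iii), caps of $A$ overlap only at a bounded
range in the local norms $\|\cdot\|_x$, whatever the shape of $K$.

\begin{proposition}\label{prop:voids}
  For each $\eps>0$ there is a $\kappa$, depending only on $d,a,b,\eps$,
  with the following property. For each $f\in\cF(K)$ there are cuts
  $C_j$ and numbers $\alpha_j$, $j\in J$, which satisfy
  \eqref{eq:kappa} with the Lebesgue measure as $\lambda$, such that
  $\card J\leq\kappa w$ and the sum $\Phi$ from \eqref{eq:Phi} satisfies
  \begin{displaymath}
    \BE_A\big(\hat F^B-F(A)-\Phi\big)^2\leq\eps w.
  \end{displaymath}
\end{proposition}
\begin{proof}
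  We denote by $c$ constants that depend only on $d,a,b$ and may change
  from line to line.

  \emph{Step 1: localisation.} Take points $x_i\in D$, $i\in I$, from
  Lemma~\ref{lemma:net} with $\theta=1/6$, so that $\card I\leq cw$. By
  Lemma~\ref{lemma:macbeath}(i) and (iii), a cap that meets
  $x_i+sM_{x_i}$ is contained in $x_i+(s+c_1(1+s)b/a)M_{x_i}$. Hence
  there are $1\leq r_0\leq r\leq c$ such that the sets
  \begin{displaymath}
    U_i:=D\cap(x_i+M_{x_i}),\quad V_i:=D\cap(x_i+r_0M_{x_i}),\quad
    W_i:=D\cap(x_i+rM_{x_i})
  \end{displaymath}
  have the following property: each cap meeting $U_i$ lies in $V_i$,
  and each cap meeting $V_i$ lies in $W_i$. We have $|W_i|\leq c$. By
  Lemma~\ref{lemma:net}, $W_i$ meets at most $c$ of the sets $W_k$, and
  $\|\cdot\|_{x_k}\leq c\|\cdot\|_{x_i}$ for these $k$.

  Put $\chi_i(x):=\max(1-\|x-x_i\|_{x_i},0)$. Then
  $\sum_k\chi_k\geq1/2$ on $D$. Define $f_i:=f\chi_i/\sum_k\chi_k$ on $D$
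  and $f_i:=0$ elsewhere. Then $|f_i|\leq1$ and $f_i$ vanishes outside
  $U_i$. Since $M_{x_i}\subset K-K$, the function $f_i$ is
  $c$-Lipschitz on $W_i$ in the norm $\|\cdot\|_{x_i}$. Under $\BP_A$,
  \begin{displaymath}
    \hat F^B-F(A)=\sum_{i\in I}G_i(\eta),\qquad
    G_i(\mu):=\int f_i(x)H^B_x(\mu-\delta_x)\,\mu(dx)
    -\int f_i(x)H^B_x(\mu)\,dx.
  \end{displaymath}
  By the Mecke equation, $\BE_AG_i(\eta)=0$. For $x\in D$ and $\mu$
  supported in $A$, we have $H^B_x(\mu)=1$ if and only if $x$ lies in a
  cap without points of $\mu$. Thus $G_i(\mu)=G_i(\mu_{W_i})$ and
  $|G_i(\mu)|\leq\mu(W_i)+c$.

  In Steps 2--4 we fix $i$ and drop it from $U_i,V_i,W_i$. Distances are
  measured in $\|\cdot\|:=\|\cdot\|_{x_i}$, we write $M:=M_{x_i}$ and
  $Z:=Z^B$, and $\mu,\mu'$ denote finite counting measures on $W$.

  \emph{Step 2: regular configurations.} For each compact convex set $Q$
  and $s\in(0,1]$,
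  \begin{equation}\label{eq:layer}
    \big|\{x\in W:0<\dist(x,Q)\leq s\}\big|\leq cs.
  \end{equation}
  Indeed, this set lies in $(Q'+sM)\setminus Q'$, where
  $Q':=Q\cap(x_i+(r+1)M)$. By the monotonicity of mixed volumes, its
  volume is at most $((r+1+s)^d-(r+1)^d)|M|$.

  Let $n\in\N$ and $\tau\in(0,1)$. Call $\mu$ \emph{regular} if it has at
  most $n$ points, these are simple and more than $\tau$ apart, and none
  of them satisfies $0<\dist(x,Z(\mu-\delta_x))\leq\tau$. By the Mecke
  equation and \eqref{eq:layer},
  \begin{equation}\label{eq:regular}
    \BP_A(\text{$\eta_W$ is not regular})\leq c(e^{-n}+\tau).
  \end{equation}
  A point $x$ of $\mu$ is called a \emph{vertex} if
  $x\notin Z(\mu-\delta_x)$.

  \emph{Step 3: finitely many caps determine the hull.} Put
  $\rho:=\tau^2/(40r)$. Call an affine function \emph{normalised} if its
  linear part has maximum $1$ on $M$. Let $\cL$ be the family of
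  normalised $\ell$ such that $\ell\leq0$ on $B$ and $\ell>0$ somewhere
  on $V$. Each $\ell\in\cL$ defines a cap
  $C_\ell:=A\cap\{\ell>0\}\subset W$. Since $A$ is convex, $\ell$ has a
  zero in the closure of $C_\ell$, whence $|\ell|\leq2r$ on $x_i+rM$.
  Affine functions form a space of dimension $d+1$. Therefore $\cL$
  contains a $\rho$-net $\cL_0$ for the uniform norm on $x_i+rM$ with at
  most $m:=\lceil(1+4r/\rho)^{d+1}\rceil$ elements. Call $\mu$ and
  $\mu'$ \emph{equivalent} if
  $\I\{\mu(C_\ell)=0\}=\I\{\mu'(C_\ell)=0\}$ for all $\ell\in\cL_0$. In
  this case,
  \begin{equation}\label{eq:close}
    \dist(x,Z(\mu))\leq2\rho,\qquad x\in V\cap Z(\mu').
  \end{equation}
  Otherwise, there is an $\ell\in\cL$ with $\ell\leq-\rho$ on $Z(\mu)$
  and $\ell(x)>\rho$. Let $\ell_0\in\cL_0$ be within $\rho$ of
  $\ell$. Then $\mu(C_{\ell_0})=0$, hence $\mu'(C_{\ell_0})=0$, and so
  $\ell_0\leq0$ on $Z(\mu')$. This contradicts $\ell_0(x)>0$.

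  \emph{Step 4: they also determine the vertices.} Let $\mu$ and $\mu'$
  be regular and equivalent, and let $x\in U$ be a vertex of $\mu$. We
  claim that $\mu'$ has a vertex $x'$ with $\|x'-x\|\leq\tau/2$.

  By regularity, there is a normalised $\ell$ with $\ell\leq0$ on
  $Z(\mu-\delta_x)$ and $t:=\ell(x)>\tau$. The cap $C_\ell$ contains $x$
  and so lies in $V$. By \eqref{eq:close} with $\mu$ and $\mu'$
  interchanged, the maximum of $\ell$ on $Z(\mu')$ is at least
  $t-2\rho>0$. It is attained at an extreme point $x'$ of
  $Z(\mu')$. This point is not in $B$, so it is a vertex of $\mu'$, and
  $x'\in C_\ell\subset V$. By \eqref{eq:close}, there is a
  $z\in Z(\mu)$ with $\|z-x'\|\leq2\rho$, and then
  $\ell(z)\geq t-4\rho$. The point $z$ lies on a segment from $x$ to
  $Z(\mu-\delta_x)$. Let $y$ be the point of this segment with
  $\ell(y)=t/2$. Then $y\in C_\ell$, so that $\|y-x\|\leq2r$. Furthermore,
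  $z=x+s(y-x)$ with $0\leq s\leq8\rho/t$. Thus
  $\|x'-x\|\leq2\rho+16r\rho/\tau\leq\tau/2$, as claimed.

  Match a vertex of $\mu$ with a vertex of $\mu'$ if their distance is at
  most $\tau/2$. By regularity, no vertex is matched twice. By the claim,
  all vertices of either configuration that lie in $U$ are
  matched. Hence the first terms of $G_i(\mu)$ and $G_i(\mu')$ differ by
  at most $cn\tau$. By \eqref{eq:close} and \eqref{eq:layer}, the
  second terms differ by at most $c\rho$. Thus,
  \begin{equation}\label{eq:oscillation}
    |G_i(\mu)-G_i(\mu')|\leq cn\tau.
  \end{equation}

  \emph{Step 5: conclusion.} In each equivalence class containing a
  regular configuration select one, and let $g_i$ be constant on this
  class and equal to the value of $G_i$ at the selected
  configuration. On all other classes put $g_i:=0$. Then
  $|g_i|\leq n+c$. By \eqref{eq:oscillation}, \eqref{eq:regular} and the
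  Cauchy--Schwarz inequality,
  \begin{displaymath}
    \BE_A\big(G_i(\eta)-g_i(\eta_{W_i})\big)^2
    \leq cn^2\big(\tau^2+(e^{-n}+\tau)^{1/2}\big).
  \end{displaymath}
  Define $\Phi:=\sum_i\big(g_i(\eta_{W_i})-\BE_Ag_i(\eta_{W_i})\big)$. Then
  $\hat F^B-F(A)-\Phi$ is a sum of at most $cw$ centred variables, the
  $i$-th of which is a function of $\eta_{W_i}$. Each $W_i$ meets at most
  $c$ others, and so the second moment of this sum is at most
  $cn^2\big(\tau^2+(e^{-n}+\tau)^{1/2}\big)w$. Choosing first $n$ and
  then $\tau$, we make it at most $\eps w$.

  It remains to bring $\Phi$ into the form \eqref{eq:Phi}. The variable
  $g_i(\eta_{W_i})$ is a function of at most $m$ indicators
  $\I\{\eta(C_\ell)=0\}$. Write it as a multilinear polynomial in these
  indicators. There are at most $2^m$ terms, and their coefficients are
  bounded by $2^m(n+c)$. A nonconstant monomial equals
  $\I\{\eta(C)=0\}$ for a cut $C\subset W_i$, and centring turns it into
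  $e^{-|C|}\big(e^{|C|}\I\{\eta(C)=0\}-1\big)$. Hence \eqref{eq:kappa} and
  the bound on $\card J$ hold with $\kappa:=c2^m(n+c)$.
\end{proof}

\section{Local efficiency}\label{sec:efficiency}

For a convex body $K$ and $\eps>0$, let $\cU_\eps(K)$ be the family of
convex bodies $L\subset K$ with $|K\setminus L|\leq\eps v(K)$. Our main
result says that $\hat F$ is almost a Bayes estimator for a prior
supported by this family.

\begin{theorem}\label{thm:main}
  For each $\eps>0$ there is a $t_0$, depending only on $d$ and $\eps$,
  with the following property. If $K$ is a convex body with
  $|K|\geq t_0$ and $f\in\cF(K)$, then there is a finitely supported
  probability measure $\nu$ on $\cU_\eps(K)$ such that every estimator
  $T$ satisfies
  \begin{equation}\label{eq:main}
    \int R(T,L)\,\nu(dL)\geq\int R(\hat F,L)\,\nu(dL)-\eps v(K).
  \end{equation}
\end{theorem}
\begin{proof}
  Put $\eps_1:=\eps e^{-d^d}/6$. Choose $b\geq2^d$ with
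  $\phi(b)+\phi(2^db)\leq\eps_1$ and $a\in(0,1)$ with
  $da^{1/d}\leq\eps_1$. Put $A:=K_a$ and $B:=K_b$. By \eqref{eq:john}, $B$
  has nonempty interior if $t_0$ is large. Let $\kappa$, $C_j$ and
  $\alpha_j$ be given by Proposition~\ref{prop:voids} with $\eps_1$ in
  place of $\eps$. With $\kappa'$ from Theorem~\ref{thm:information} and
  $c(a,b)$ from Lemma~\ref{lemma:stability}, choose $\delta\in(0,1/4]$
  such that
  \begin{displaymath}
    \kappa'\kappa\sqrt\delta\leq\eps_1,\qquad
    5\kappa^2\delta\,\big(1+c(a,b)\big)\leq\eps_1.
  \end{displaymath}
  The numbers $a,b,\kappa,\kappa',\delta$ depend only on $d$ and
  $\eps$. By \eqref{eq:winfty}, we may therefore assume that $w$ is as
  large as needed in terms of them.

  Let $L$ be the random set \eqref{eq:prior} with $\BX=A$. It is a convex
  body with $B\subset L\subset A$. By \eqref{eq:variance},
  Theorem~\ref{thm:information} applies with $G=\hat F^B$. If
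  $\kappa'\delta^{-2}\leq\eps_1w$, it yields, for every $T$,
  \begin{equation}\label{eq:bayes}
    \BE R(T,L)\geq\sigma_B^2(A)-3\eps_1w.
  \end{equation}

  Let $\Omega_0$ be the event that $\sum_j\xi_j\leq5\kappa\delta w$, and
  let $\nu$ be the conditional law of $L$ given $\Omega_0$. Since
  $\sum_jp_j\leq2\kappa\delta w$, the exponential Markov inequality gives
  \begin{displaymath}
    \BP(\Omega_0^c)\leq\exp\big(2(e-1)\kappa\delta w-5\kappa\delta w\big)
    \leq e^{-\kappa\delta w}.
  \end{displaymath}
  On $\Omega_0$ we have $|A\setminus L|\leq5\kappa^2\delta w$. Hence, by
  Lemmas~\ref{lemma:wet} and~\ref{lemma:stability},
  \begin{equation}\label{eq:support}
    |K\setminus L|\leq2\eps_1w,\qquad
    \sigma^2(L)\leq\sigma_B^2(A)+2\eps_1w\qquad\text{on $\Omega_0$}.
  \end{equation}
  In view of \eqref{eq:wv}, $\nu$ is supported by $\cU_\eps(K)$.

  All possible values of $F(L)$ lie within $w(b)$ of $F(K)$. Truncating
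  $T$ to this interval does not increase $R(T,L)$, so we may assume that
  $R(T,L)\leq4w(b)^2$. By Lemma~\ref{lemma:wet},
  $4w(b)^2e^{-\kappa\delta w}\leq\eps_1w$ for large $w$. Then
  \eqref{eq:bayes} and \eqref{eq:support} imply
  \begin{displaymath}
    \int R(T,L)\,\nu(dL)\geq\BE\big[\I_{\Omega_0}R(T,L)\big]
    \geq\sigma_B^2(A)-4\eps_1w
    \geq\int\sigma^2(L)\,\nu(dL)-6\eps_1w.
  \end{displaymath}
  Finally, $\sigma^2(L)=R(\hat F,L)$, and $6\eps_1w\leq\eps v(K)$ by
  \eqref{eq:wv}.
\end{proof}

\begin{corollary}\label{cor:local}
  Let $\eps\in(0,1/2)$ and $|K|\geq t_0$. Every estimator $T$ satisfies
  \begin{displaymath}
    \sup_{L\in\cU_\eps(K)}\frac{\BE_L(T-|L|)^2}{v(L)}\geq1-2\eps,\qquad
    \sup_{L\in\cU_\eps(K)}\BE_L(T-|L|)^2\geq(1-2\eps)v(K).
  \end{displaymath}
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:main} with $f\equiv1$, and note that
  $v(L)\geq(1-\eps)v(K)$ for $L\in\cU_\eps(K)$ by \eqref{eq:vlower}.
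\end{proof}

The next corollary shows that an estimator which is nearly as good as
$\hat F$ throughout $\cU_\eps(K)$ must be close to $\hat F$ on average.

\begin{corollary}\label{cor:unique}
  In the setting of Theorem~\ref{thm:main}, every estimator $T$
  satisfies
  \begin{displaymath}
    \int\BE_L(T-\hat F)^2\,\nu(dL)
    \leq2\int\big(R(T,L)-R(\hat F,L)\big)\,\nu(dL)+4\eps v(K).
  \end{displaymath}
\end{corollary}
\begin{proof}
  Apply \eqref{eq:main} to $(T+\hat F)/2$ and use the parallelogram
  identity.
\end{proof}

\begin{example}[Polytopes]
  Let $P$ be a $d$-dimensional polytope with $\operatorname{fl}(P)$
  complete flags, and let the intensity be $t$. By \cite{BB93} and
  Poissonisation, the variance of the Poisson hull estimator of $|P|$ is
  asymptotically equal to
  \begin{displaymath}
    \frac{\operatorname{fl}(P)}{(d+1)^{d-1}(d-1)!}\,
    \frac{(\log t)^{d-1}}{t^2},\qquad t\to\infty.
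  \end{displaymath}
  The order of this variance was noted in \cite[Remark~3.3]{BR16}. By
  Corollary~\ref{cor:local}, neither the logarithmic factor nor the
  constant can be improved uniformly over convex subsets of $P$ whose
  volume differs from $|P|$ by $O((\log t)^{d-1}/t)$.
\end{example}

\section{Minimax constants}\label{sec:minimax}

Let $m_n$ be the expected volume missed by the convex hull of $n$
independent uniform points in a ball of unit volume. By Groemer's
theorem \cite{Groemer74}, no convex body of unit volume has a larger
expected missed volume. Wieacker \cite{Wieacker78} showed that
$m_n\sim\gamma_d\,n^{-2/(d+1)}$ as $n\to\infty$, where
\begin{displaymath}
  \gamma_d:=\frac{d(d^2+d+2)(d^2+1)}{2(d+3)(d+1)!}\,
  \Gamma\Big(\frac{d^2+1}{d+1}\Big)
  \Big(\frac{(d+1)\omega_d}{\omega_{d-1}}\Big)^{2/(d+1)}
\end{displaymath}
and $\omega_k$ is the volume of the $k$-dimensional unit ball, see also
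\cite{BFH10}. For instance, $\gamma_2\approx3.383$ and
$\gamma_3\approx4.477$. Conditioning on the number of points, we obtain
that
\begin{equation}\label{eq:ball}
  \sup_{|K|\leq t}v(K)\sim\gamma_d\,t^{(d-1)/(d+1)},\qquad t\to\infty,
\end{equation}
and that $v(K)$ has the same asymptotics if $K$ is a ball of volume $t$.

\subsection{Poisson samples}

Write $\BE_{K,t}$ for the expectation under a Poisson process of known
intensity $t$ on $K$. The Poisson hull estimator of $|K|$ is
$\hat V_t:=|\conv(\eta)|+N/t$, and its variance is
$v_t(K):=t^{-2}v(t^{1/d}K)$.

\begin{theorem}\label{thm:poisson}
  In the following statements, the infima are taken over all estimators.
  \begin{enumerate}
  \item[(i)] For each $t>0$, with the supremum taken over all convex
    bodies,
    \begin{displaymath}
      \inf_T\sup_K\frac{\BE_{K,t}(T-|K|)^2}{v_t(K)}=1.
    \end{displaymath}
  \item[(ii)] Let $\cK$ be a nonempty family of convex bodies of bounded
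    volume, such that each convex body contained in a member of $\cK$
    belongs to $\cK$. Then
    \begin{displaymath}
      \inf_T\sup_{K\in\cK}\BE_{K,t}(T-|K|)^2\sim\sup_{K\in\cK}v_t(K),
      \qquad t\to\infty.
    \end{displaymath}
  \item[(iii)] If $\cK$ consists of all convex bodies of volume at most
    one, then both sides in (ii) are asymptotically equal to
    $\gamma_d\,t^{-(d+3)/(d+1)}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The upper bounds are attained by $\hat V_t$. For the lower bound in
  (i), apply Corollary~\ref{cor:local} to a sufficiently large body and
  let $\eps\to0$. For (ii), choose $K^{(t)}\in\cK$ with
  $v_t(K^{(t)})\geq(1-\eps)\sup_{K\in\cK}v_t(K)$. By \eqref{eq:wv} and
  \eqref{eq:winfty}, $v(t^{1/d}K^{(t)})\to\infty$, and hence
  $|t^{1/d}K^{(t)}|\to\infty$. The second inequality in
  Corollary~\ref{cor:local} applies to $t^{1/d}K^{(t)}$ for large $t$ and
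  gives the claim. Statement (iii) follows from \eqref{eq:ball}.
\end{proof}

\subsection{Samples of fixed size}

Now let $X_1,X_2,\dots$ be independent and uniform in $K$, so that no
intensity is available. Let $P_n$ be the convex hull of $X_1,\dots,X_n$
and $N_n$ its number of vertices. We consider the estimator
\begin{displaymath}
  \tilde V_n:=\frac{n+1}{n+1-N_n}\,|P_n|,
\end{displaymath}
proposed in \cite{BR16} for Poisson samples of unknown intensity.

\begin{theorem}\label{thm:binomial}
  As $n\to\infty$,
  \begin{displaymath}
    \inf_T\sup_K\BE\Big(\frac{T(X_1,\dots,X_n)}{|K|}-1\Big)^2
    \sim\sup_K\BE\Big(\frac{\tilde V_n}{|K|}-1\Big)^2
    \sim\gamma_d\,n^{-(d+3)/(d+1)},
  \end{displaymath}
  where the suprema are taken over all convex bodies in $\R^d$.
\end{theorem}
\begin{proof}
  Fix $\beta\in(0,1)$. For the upper bound we may assume that
  $|K|=1$. We use identities of the type found in
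  \cite{Efron65,Buchta05}. Write $(x)_k$ for the falling factorial. If a
  function $g$ vanishes at all integers greater than $n$, then
  \begin{displaymath}
    \BE\big[g(N_n)|P_n|^k\big]
    =\BE\bigg[g(N_{n+k})\frac{(n+k-N_{n+k})_k}{(n+k)_k}\bigg].
  \end{displaymath}
  Indeed, both sides equal the expectation of $g(N_{n+k})$ on the event
  that none of $X_{n+1},\dots,X_{n+k}$ is a vertex of $P_{n+k}$. The
  cases $k=1,2$ give
  \begin{displaymath}
    \BE\tilde V_n=\BP(N_{n+1}\leq n),\qquad
    \BE\tilde V_n^2=\BE\bigg[\I\{N_{n+2}\leq n\}
    \Big(1+\frac{N_{n+2}}{(n+2)(n+1-N_{n+2})}\Big)\bigg].
  \end{displaymath}
  Therefore,
  \begin{equation}\label{eq:binomial}
    \BE(\tilde V_n-1)^2\leq\frac{\BE N_{n+2}}{(1-\beta)n^2}
    +\BP(N_{n+2}>\beta n)+2\BP(N_{n+1}=n+1).
  \end{equation}
  By Groemer's theorem, $\BE N_{n+2}\leq(n+2)m_{n+1}$. To bound the
  probabilities, place $X_1,\dots,X_k$ in $k$ disjoint groups of
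  $\lfloor n/k\rfloor$ sample points each. A vertex of $P_n$ is a
  vertex of the convex hull of its own group, whence
  $\BE(N_n)_k\leq\big(n\,m_{\lfloor n/k\rfloor-1}\big)^k$. With $k=d+1$,
  Markov's inequality shows that the last two terms in
  \eqref{eq:binomial} are $O(n^{-2})$, uniformly in $K$. Since
  $(d+3)/(d+1)<2$, letting $\beta\to0$ gives the upper bound.

  For the lower bound, let $K$ be a ball of unit volume and
  $t:=(1+\beta)n$. We only consider bodies $L\subset K$, so we may assume
  that $T$ takes values in $[0,1]$. Define an estimator $T'$ for Poisson
  samples by averaging $T$ over all $n$-tuples of distinct points of
  $\eta$, with $T':=0$ if there are fewer than $n$ points. For fixed
  $\eps\in(0,1/2)$ and large $n$, Corollary~\ref{cor:local} and
  \eqref{eq:ball} yield a convex body $L\subset K$ with
  $|L|\geq1-O(n^{-2/(d+1)})$ and
  \begin{displaymath}
    \BE_{L,t}(T'-|L|)^2\geq(1-3\eps)\,\gamma_d\,t^{-(d+3)/(d+1)}.
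  \end{displaymath}
  The probability of fewer than $n$ points is exponentially small in
  $n$. Up to this error, Jensen's inequality bounds the left-hand side by
  the mean squared error of $T$ for $n$ uniform points in $L$. As
  $|L|\leq1$, this is at most the relative risk of $T$ at $L$. Let
  $\eps,\beta\to0$.
\end{proof}

\section{Inadmissibility}\label{sec:inadmissible}

The estimator $\hat V$ jumps by about one when a point is added just
beyond a facet of the convex hull, although such a point carries almost
no new information about $K$. We now use this to improve $\hat V$ at
all convex bodies simultaneously. By scaling, it suffices to consider
the unit intensity.

Define $s>1$ by $1-s^{-d(d+1)}=1/(2d+4)$. For a $d$-simplex $\Delta$, let
$\Delta^+$ be its dilation by the factor $s$ about its centroid. Let
$Q(\Delta)$ be the set of $y\in\Delta^+\setminus\Delta$ such that
$\conv(\Delta\cup\{y\})$ has $d+2$ vertices. By affine invariance,
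$|Q(\Delta)|=r|\Delta|$ with a constant $r\leq s^d-1\leq1$. Since
$d\geq2$, the set $Q(\Delta)$ contains all points just beyond the
centroid of a facet, so that $r>0$.

Write $P:=\conv(\eta)$. For a vertex $y$ of $P$, let $P_y$ be the convex
hull of the other vertices. Define
\begin{displaymath}
  Y:=e^{-|P|}\Big(r|P|\,\I\{N=d+1\}
  -\I\{N=d+2\}\sum_{y}\I\{y\in Q(P_y)\}\Big),
\end{displaymath}
where the sum extends over the vertices of $P$.

\begin{theorem}\label{thm:inadmissible}
  For every convex body $K\subset\R^d$, $d\geq2$,
  \begin{displaymath}
    \BE_K\Big(\hat V+\frac Y{2d+6}-|K|\Big)^2<\BE_K(\hat V-|K|)^2.
  \end{displaymath}
\end{theorem}
\begin{proof}
  By \cite[Example~3.4]{LM}, on the event $\{N=k\}$ the randomly ordered
  vertices of $P$ have density $e^{|P|-|K|}/k!$ on the set of $k$-tuples
  in convex position in $K$. Let $\Lambda$ be $e^{-|K|}/(d+1)!$ times the
  Lebesgue measure on $K^{d+1}$. We identify a point of $K^{d+1}$ with
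  the simplex $\Delta$ it spans, abbreviate $Q:=Q(\Delta)$, and put
  $I_K:=\int|\Delta|\,d\Lambda>0$. Then
  \begin{align*}
    \BE_K\big[(\hat V-|K|)Y\big]
    &=\int\bigg(|Q|\big(d+1+|\Delta|-|K|\big)\\
    &\qquad\qquad-\int_{Q\cap K}
      \big(d+2+|\conv(\Delta\cup\{y\})|-|K|\big)\,dy\bigg)\,d\Lambda\\
    &\leq\int\big((d+1)|Q\setminus K|-|Q\cap K|\big)\,d\Lambda
      =(d+2)\int|Q\setminus K|\,d\Lambda-rI_K,
  \end{align*}
  where we used $|\Delta|\leq|K|$. The map $\Delta\mapsto\Delta^+$ is
  linear in the vertices with Jacobian $s^{d^2}$, it multiplies volumes by
  $s^d$, and $\Delta\subset\Delta^+$. Hence
  $\int|\Delta|\,\I\{\Delta^+\subset K\}\,d\Lambda=s^{-d(d+1)}I_K$. Since
  $Q\subset\Delta^+$, it follows that
  $\int|Q\setminus K|\,d\Lambda\leq rI_K/(2d+4)$. Thus,
  \begin{displaymath}
    \BE_K\big[(\hat V-|K|)Y\big]\leq-rI_K/2.
  \end{displaymath}
  The sum in the definition of $Y$ has $d+2$ terms, so that
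  \begin{displaymath}
    \BE_KY^2\leq\int\big(r^2|\Delta|^2e^{-|\Delta|}
    +(d+2)|Q\cap K|\big)\,d\Lambda\leq(d+3)rI_K.
  \end{displaymath}
  Adding $Y/(2d+6)$ to $\hat V$ therefore decreases the risk by at least
  $rI_K/(4d+12)$.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:inadmissible} shows that the term $\eps v(K)$ in
  \eqref{eq:main} cannot be dropped, whatever the prior. The gain obtained
  above is exponentially small in $|K|$, and the threshold $t_0$ provided
  by the proof of Theorem~\ref{thm:main} grows very quickly as
  $\eps\to0$. We do not know the true order of the second term in the
  minimax risk.
\end{remark}

\end{document}
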